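\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dd}{\,\mathrm{d}}

\title[A short proof of supercritical nonuniqueness]
{Shifted Lattice Crosses and a Hyperbola Branch:\\
A Short Proof of Supercritical Nonuniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

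\begin{document}

\begin{abstract}
We consider the positive branch of the hyperbola and a lattice cross with
arbitrarily shifted arms and spacing parameter $q=\alpha\gamma>1$.  Wan
proved that each function in $BV((1,q))$ extends to a pre-annihilator of
bounded variation, and determined when the extension is unique.  We give
a short proof of the full theorem.  One differentiation exhibits the
twisted transfer operator as a strict contraction plus a compact
operator, so the Fredholm alternative applies.  The homogeneous equation
is then settled by the limit of a solution at the origin.  We need no
estimates for iterates, no distortion bounds, no previously constructed
invariant density and no analysis of the peripheral spectrum.  A small
modification also decides the critical case $q=1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a plane curve and $\Lambda\subset\R^2$.  Following
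Hedenmalm and Montes-Rodr\'{\i}guez \cite{HM2011}, one calls
$(\Gamma,\Lambda)$ a \emph{Heisenberg uniqueness pair} if zero is the
only finite complex measure $\mu$ on $\Gamma$, absolutely continuous
with respect to arc length, for which
\[
 \widehat\mu(\xi_1,\xi_2)=\int e^{\pi i(x_1\xi_1+x_2\xi_2)}\dd\mu(x_1,x_2)
\]
vanishes on $\Lambda$.  This note concerns the branch
$\Gamma_+=\{(t,1/t):t>0\}$ and the shifted cross
\[
 \Lambda_{\alpha,\gamma,\theta_1,\theta_2}
 =\big((2\alpha\Z+\theta_1)\times\{0\}\big)\cup
  \big(\{0\}\times(2\gamma\Z+\theta_2)\big).
\]

Without shifts, the transition occurs at $\alpha\gamma=1$
\cite{CHM2014,HM2020}.  Above this value Canto-Mart\'{\i}n, Hedenmalm and
Montes-Rodr\'{\i}guez found an infinite-dimensional space of such measures
\cite{CHM2014}.  Certain rational shifts were treated by Giri
\cite{Giri2020} and by Giri and Manna \cite{GM2026}, who asked about
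arbitrary shifts.  Wan \cite{Wan2026} proved infinite-dimensionality for
all shifts, and we follow the normalization of that paper.

The admissible measures on $\Gamma_+$ are the images of $f(t)\dd t$,
$f\in L^1(\R_+)$, under $t\mapsto(t,1/t)$.  Put
\[
 F(x)=\alpha^{-1}f(x/\alpha),\qquad q=\alpha\gamma,\qquad
 \zeta=e^{\pi i\theta_1/\alpha},\qquad \eta=e^{\pi i\theta_2/\gamma}.
\]
The \emph{normalized pre-annihilator} $\cA_{q,\zeta,\eta}$ is the space of
those $F$ for which $\widehat\mu$ vanishes on the cross.  Its
\emph{$BV$ core} is
$\cA^{BV}_{q,\zeta,\eta}=\cA_{q,\zeta,\eta}\cap BV(\R_+)$.

\begin{theorem}[{Wan \cite[Theorem~1.1]{Wan2026}}]\label{thm:main}
Suppose that $\alpha,\gamma>0$ satisfy $q=\alpha\gamma>1$, and let
$\theta_1,\theta_2$ be any real numbers.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $v\in BV((1,q))$ there is $F\in\cA^{BV}_{q,\zeta,\eta}$
with $F=v$ on $(1,q)$.
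\item When $(\zeta,\eta)\ne(1,1)$, there is only one such $F$.  When
$(\zeta,\eta)=(1,1)$, these $F$ form a line $F_v+\C\Psi$, where
$\Psi\in\cA^{BV}_{q,1,1}$ is nonzero, vanishes on $(1,q)$ and does not
depend on $v$.
\item The pre-annihilator has infinite dimension, so
$(\Gamma_+,\Lambda_{\alpha,\gamma,\theta_1,\theta_2})$ is not a Heisenberg
uniqueness pair.
\end{enumerate}
\end{theorem}

Our contribution is a simpler proof.  The only earlier proof we know is
the one in \cite{Wan2026}, and Table~\ref{tab:compare} compares the two.
Both reduce the theorem to a Fredholm equation.  Here the kernel of that
equation is found from one observation: a nonzero element of it has a
nonzero limit at $0$.  This bounds the dimension of the kernel by one.  It
also forces both phases to be trivial, because the ratio of consecutive
terms in the series defining the transfer operator then tends to the
phase.  The invariant density, which is an input in \cite{Wan2026}, comes
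out at the end from the Fredholm alternative.

\begin{table}[ht]
\caption{The two proofs of Theorem~\ref{thm:main}.}\label{tab:compare}
\small
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Step & In \cite{Wan2026} & Here\\
\midrule
Fredholm property
 & cylinder images, distortion, Lasota--Yorke inequality for all iterates,
   Hennion's theorem
 & one differentiation\\
Tail and forcing in $BV$
 & separate branchwise estimates
 & the same differentiation\\
Untwisted kernel
 & invariant density from \cite{CHM2014}, full cylinders, peripheral
   spectrum
 & evaluation at $0+$ is injective\\
Twisted kernel
 & phase cocycle, iterated towards fixed points of inverse branches
 & ratio of consecutive terms of one series\\
\bottomrule
\end{tabularx}
\end{table}

Several ideas are borrowed.  Periodization comes from \cite{HM2011}, and
the division of $\R_+$ into three intervals from
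\cite[Proposition~8.5]{CHM2014}; their twisted forms are in
\cite[Section~2]{Wan2026}.  Differentiating a transfer operator to split
off a compact part is an idea of Ruelle, presented for maps with finitely
many branches in \cite[Section~1.2]{Baladi}.  The growth of intervals in
Lemma~\ref{lem:origin} is the device of \cite[Lemma~7.1]{CHM2014} and
\cite[Lemma~4.2]{Wan2026}.  Equality in the triangle inequality, the
comparison of consecutive branches, and the mean-zero condition in the
untwisted case all appear in \cite[Section~4]{Wan2026}.  No result of these
papers is assumed.  Besides elementary real analysis, we use two textbook
theorems.
\begin{itemize}
\item \emph{Helly's theorem}: the inclusion $BV((0,1))\subset L^1((0,1))$ is
compact \cite[Theorem~3.23]{AFP}.
\item \emph{The Fredholm alternative}: if $K$ is a compact operator on a
Banach space, then $\dim\ker(\Id-K)=\codim\Ran(\Id-K)<\infty$
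\cite[Theorem~4.25]{Rudin}.
\end{itemize}

The sections are arranged as follows.
\begin{enumerate}
\item Section~2 rewrites the problem as a pair of equations on $(0,1)$.
\item Section~3 shows that the Fredholm alternative holds for this pair.
\item Section~4 finds the kernel and proves Theorem~\ref{thm:main}.
\item Section~5, which is not needed for that proof, treats uniqueness in
$L^1$ and the endpoint $q=1$.
\end{enumerate}

\section{Periodization and the transfer system}

Write $\R_+=(0,\infty)$ and $I=(0,1)$.  Functions on subintervals of
$\R_+$ are extended by zero, and identities between functions hold almost
everywhere.  The space $BV$ of an open interval consists of the integrable
functions whose distributional derivative is a finite measure.  We take
right-continuous representatives; these are bounded and have one-sided
limits.  Restriction and extension by zero preserve $BV$.  We write $D$
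for the derivative on $\R_+$, $D_I$ for the derivative on $I$, and
$\norm\nu$ for the total variation of a measure $\nu$.

\subsection{Inversion and periodization}

For $h\in L^1(\R_+)$ and $|\omega|=1$, let
\[
 (Jh)(x)=\frac q{x^2}\,h\Big(\frac qx\Big)\quad(x>0),\qquad
 (S_\omega h)(x)=\sum_{n\ge1}\omega^nh(x+n)\quad(x\in I).
\]
The map $J$ is an isometric involution of $L^1(\R_+)$ and preserves
integrals.  It exchanges $L^1(I)$ with $L^1((q,\infty))$ and maps
$L^1((1,q))$ to itself.  The series for $S_\omega h$ converges absolutely
in $L^1(I)$, and $\int_IS_1h=\int_1^\infty h$.  Hence the operators
$\cL_\omega=S_\omega J$ and $P=\cL_1$ on $L^1(I)$ satisfy
\begin{equation}\label{eq:domination}
 |\cL_\omega h|\le P|h|,\qquad \int_IPh=\int_Ih .
\end{equation}

\begin{lemma}\label{lem:period}
Let $F\in L^1(\R_+)$.  Then $F\in\cA_{q,\zeta,\eta}$ exactly when
$F+S_\zeta F=0$ and $JF+S_\eta JF=0$ on $I$.
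\end{lemma}

\begin{proof}
Put $a=\pi\theta_1/\alpha$ and $b=\pi\theta_2/\gamma$, so that
$\zeta=e^{ia}$ and $\eta=e^{ib}$.  Substitute $x=\alpha t$ in the first
integral below and $x=\gamma/t$ in the second, and cut $\R_+$ at the
integers.  For $m\in\Z$ this gives
\begin{align*}
 \widehat\mu(2\alpha m+\theta_1,0)
 &=\int_0^\infty F(x)e^{i(2\pi m+a)x}\dd x
  =\int_I(F+S_\zeta F)(x)\,e^{iax}e^{2\pi imx}\dd x,\\
 \widehat\mu(0,2\gamma m+\theta_2)
 &=\int_0^\infty JF(x)e^{i(2\pi m+b)x}\dd x
  =\int_I(JF+S_\eta JF)(x)\,e^{ibx}e^{2\pi imx}\dd x.
\end{align*}
A function in $L^1(I)$ is zero exactly when all its Fourier coefficients
are zero.
\end{proof}

\subsection{Derivatives}

Let $\tau(y)=q/y$.  For a finite measure $\nu$ on $\R_+$, let
$\tau_*\nu$ be its image under $\tau$, and define a measure on $I$ by
$(S_\omega\nu)(E)=\sum_{n\ge1}\omega^n\nu(E+n)$.  Neither operation
increases total variation.

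\begin{lemma}\label{lem:derivative}
Let $h\in BV(\R_+)$.  Then $S_\omega h\in BV(I)$ and
$D_I(S_\omega h)=S_\omega(Dh)$.  If $h(y)=0$ for all large $y$, then also
$Jh\in BV(\R_+)$ and
\[
 D(Jh)=-q^{-1}\tau_*\big(y^2Dh+2yh\dd y\big).
\]
\end{lemma}

\begin{proof}
A series that converges in $L^1(I)$ may be differentiated term by term in
the sense of distributions, which gives the first assertion.  For the
second, write $Jh=q^{-1}(y^2h)\circ\tau$.  Since $\tau$ is a decreasing
involution, $D(g\circ\tau)=-\tau_*(Dg)$, and the product rule gives the
formula.  Its right side is a finite measure because $y$ is bounded on the
support of $h$.
\end{proof}

\subsection{The system}

Every $F\in L^1(\R_+)$ can be written in exactly one way as
\begin{equation}\label{eq:pieces}
 F=u+v-Jw,\qquad u,w\in L^1(I),\quad v\in L^1((1,q)).
\end{equation}
Namely, $u=F|_I$, $v=F|_{(1,q)}$ and $w=-(JF)|_I$.  Define
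\[
 M(u,w)=(\cL_\zeta w,\ \cL_\eta u),\qquad
 Rv=(-S_\zeta v,\ S_\eta Jv).
\]

\begin{proposition}\label{prop:system}
The function \eqref{eq:pieces} lies in $\cA_{q,\zeta,\eta}$ if and only if
\begin{equation}\label{eq:system}
 (\Id-M)(u,w)=Rv.
\end{equation}
In that case $F\in BV(\R_+)$ if and only if $u$, $v$ and $w$ are all in
$BV$.
\end{proposition}

\begin{proof}
We have $JF=Ju+Jv-w$, and $S_\omega$ annihilates $L^1(I)$.  So the
conditions of Lemma~\ref{lem:period} read
\[
 u+S_\zeta v-\cL_\zeta w=0,\qquad -w+\cL_\eta u+S_\eta Jv=0,
\]
which is \eqref{eq:system}.  If $u,v,w$ are in $BV$, so is $F$, by
Lemma~\ref{lem:derivative}.  If $F$ is in $BV$, so are its restrictions
$u$ and $v$, and so is $w=S_\eta J(u+v)$, by the same lemma.
\end{proof}

\section{A contraction plus a compact operator}

Let $X$ be the Banach space $BV(I)$ with the norm
$\norm u_X=|u(0+)|+\norm{D_Iu}$, which dominates $\sup|u|$.  Give $X^2$
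the sum norm.

\begin{proposition}\label{prop:split}
On $X$ one has $\cL_\omega=C_\omega+K_\omega$, where
$\norm{C_\omega}\le1/q$ and $K_\omega$ is compact.
\end{proposition}

\begin{proof}
For $u\in X$, extended by zero, $Du=D_Iu-u(1-)\delta_1$.  By
Lemma~\ref{lem:derivative}, $\cL_\omega u\in X$ and
\begin{equation}\label{eq:split}
 D_I(\cL_\omega u)=-q^{-1}S_\omega\tau_*\big(y^2D_Iu\big)
 -q^{-1}S_\omega\tau_*\big(2yu\dd y-u(1-)\delta_1\big).
\end{equation}
Let $C_\omega u$ be the primitive of the first term on the right that
vanishes at $0+$.  Since $y^2\le1$ on $I$, we have
$\norm{C_\omega u}_X\le q^{-1}\norm u_X$.

The derivative of $K_\omega u=\cL_\omega u-C_\omega u$ is the second term,
so
\begin{equation}\label{eq:compact}
 \norm{K_\omega u}_X\le|(\cL_\omega u)(0+)|+|u(1-)|+2\norm u_{L^1}.
\end{equation}
The two linear functionals here are bounded on $X$; for the first, note
that $|\cL_\omega u|\le q\sup|u|\sum_{n\ge1}n^{-2}$.  By Helly's theorem, a
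bounded sequence in $X$ therefore has a subsequence $(u_k)$ that
converges in $L^1(I)$ and along which both functionals converge.  Applied
to $u_j-u_k$, \eqref{eq:compact} shows that $(K_\omega u_k)$ is Cauchy in
$X$.
\end{proof}

\begin{corollary}\label{cor:Fredholm}
If $q>1$, then $\dim\ker(\Id-M)=\codim\Ran(\Id-M)$ on $X^2$.
\end{corollary}

\begin{proof}
Put $C(u,w)=(C_\zeta w,C_\eta u)$.  Then $K=M-C$ is compact and
$\norm C\le1/q<1$.  So $\Id-C$ is invertible, and the Fredholm alternative
applies to the second factor in
\[
 \Id-M=(\Id-C)\big(\Id-(\Id-C)^{-1}K\big).\qedhere
\]
\end{proof}

\section{The limit at the origin and supercritical nonuniqueness}

\begin{lemma}\label{lem:origin}
Let $q>1$.  If $\rho\in X$ is nonnegative and nonzero, and $P\rho=\rho$,
then $\rho(0+)>0$.
\end{lemma}

\begin{proof}
Call a nonempty open interval $U\subset I$ \emph{good} if the essential
infimum of $\rho$ on $U$ is positive.  Good intervals exist, because $\rho$
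is right-continuous and positive somewhere.  Suppose that $\rho(0+)=0$, so
that no good interval has left endpoint $0$.

Let $U=(a,b)$ be good.  Then $J\rho$ is bounded away from zero on
$\tau(U)=(q/b,q/a)\subset(1,\infty)$, an interval of length
$q(b-a)/(ab)\ge q|U|$.  For every $n\ge1$ we have
$\rho(x)=P\rho(x)\ge J\rho(x+n)$ on $I$, so $(\tau(U)-n)\cap I$ is good
whenever it is nonempty.  If $\tau(U)$ contained an integer $n$, this good
interval would have left endpoint $0$.  Hence $\tau(U)-n\subset I$ for some
$n\ge1$, and we have found a good interval of length at least $q|U|$.
Repeating the step produces a subinterval of $I$ of length greater than
$1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:kernel}
Let $q>1$.  If $(u,w)\in X^2$ is a nonzero fixed point of $M$, then
$u(0+)\ne0$ and $\zeta=\eta=1$.  In particular, $\dim\ker(\Id-M)\le1$ on
$X^2$.
\end{proposition}

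\begin{proof}
Since $u=\cL_\zeta w$ and $w=\cL_\eta u$, \eqref{eq:domination} gives
$|u|\le P|w|$ and $|w|\le P|u|$.  When these inequalities are added, the two
sides have the same integral.  Hence
\begin{equation}\label{eq:equality}
 |u|=P|w|,\qquad |w|=P|u|.
\end{equation}
Lemma~\ref{lem:origin}, applied to $\rho=|u|+|w|$, shows that $u(0+)$ and
$w(0+)$ are not both zero.  If $w(0+)\ne0$, then $|w|\ge c>0$ on $(0,q/n)$
for some large $n$.  The $n$th term of $P|w|$ then gives
$|u|\ge cq/(n+1)^2$ on $I$, so $u(0+)\ne0$.  The converse follows by
symmetry.  Thus both limits are nonzero.

By \eqref{eq:equality} there is $x\in I$ with $|\cL_\zeta w(x)|=P|w|(x)$.
This says that the numbers
\[
 z_n=\zeta^n\frac q{(x+n)^2}\,w\Big(\frac q{x+n}\Big),\qquad n\ge1,
\]
satisfy $|\sum z_n|=\sum|z_n|<\infty$, so they lie on a single ray from the
origin.  Since $w(0+)\ne0$, they are nonzero for large $n$, and
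$z_{n+1}/z_n\to\zeta$.  These ratios are positive and $|\zeta|=1$, so
$\zeta=1$.  By symmetry, $\eta=1$.

Finally, the linear functional $(u,w)\mapsto u(0+)$ is injective on
$\ker(\Id-M)$, which gives the bound on the dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v\in BV((1,q))$.  Then $Rv\in X^2$ by Lemma~\ref{lem:derivative}.  By
Proposition~\ref{prop:system}, the extensions of $v$ in
$\cA^{BV}_{q,\zeta,\eta}$ correspond bijectively, through
\eqref{eq:pieces}, to the solutions $(u,w)\in X^2$ of \eqref{eq:system}.

If $(\zeta,\eta)\ne(1,1)$, then $\Id-M$ is injective on $X^2$ by
Proposition~\ref{prop:kernel}, hence bijective by
Corollary~\ref{cor:Fredholm}.  So $v$ has exactly one extension.

If $\zeta=\eta=1$, put $\ell(u,w)=\int_I(u+w)$.  By
\eqref{eq:domination}, the range of $\Id-M$ lies in the hyperplane
$\ker\ell$ of $X^2$.  Its codimension equals $\dim\ker(\Id-M)$, which is
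at most one.  So the range is all of $\ker\ell$, and the kernel is a line
$\C(u_0,w_0)$.  Since
\[
 \ell(Rv)=-\int_1^qv+\int_1^qJv=0,
\]
equation \eqref{eq:system} is solvable.  The extensions of $v$ thus form a
line with direction $\Psi=u_0-Jw_0$, a nonzero element of
$\cA^{BV}_{q,1,1}$ that vanishes on $(1,q)$.

This proves (i) and (ii).  Restriction maps $\cA^{BV}_{q,\zeta,\eta}$ onto
the infinite-dimensional space $BV((1,q))$, and $f\mapsto F$ is a linear
bijection, so (iii) follows.
\end{proof}

\section{Integrable solutions and the critical endpoint}

The uniqueness statement (ii) holds in the entire pre-annihilator, as is
also shown in \cite{Wan2026}.  Here this follows from the classical
averaging argument of the mean ergodic theorem.

\begin{proposition}\label{prop:L1}
Let $q>1$.  All fixed points of $M$ in $L^1(I)^2$ belong to $X^2$.  Hence
any $F\in\cA_{q,\zeta,\eta}$ with $F|_{(1,q)}\in BV((1,q))$ lies in the
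$BV$ core.
\end{proposition}

\begin{proof}
Let $H$ be $L^1(I)^2$ if $(\zeta,\eta)\ne(1,1)$, and the kernel of $\ell$
in $L^1(I)^2$ otherwise.  We have shown that $(\Id-M)X^2=H\cap X^2$, and
this space is dense in $H$.  Since $M$ is an $L^1$ contraction, the
averages $N^{-1}\sum_{k<N}M^k$ tend to zero in $L^1$ on $(\Id-M)X^2$, by
telescoping, and hence on $H$.  So $H$ contains no nonzero fixed point.
The fixed space in $L^1(I)^2$ therefore has dimension at most $\codim H$,
which is the dimension of the fixed space in $X^2$.  For the last
assertion, subtract from $F$ an extension given by
Theorem~\ref{thm:main} and use Proposition~\ref{prop:system}.
\end{proof}

For $q=1$ the untwisted pre-annihilator is known to be one-dimensional
\cite{CHM2014,HM2020}.  For general shifts, \cite{Wan2026} quotes from
\cite{GM2026} that the dimension is at most one, and leaves its value
undecided.

\begin{corollary}
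The space $\cA_{1,\zeta,\eta}$ is zero if $(\zeta,\eta)\ne(1,1)$, and
one-dimensional otherwise.
\end{corollary}

\begin{proof}
Now $v=0$, so Proposition~\ref{prop:system} identifies
$\cA_{1,\zeta,\eta}$ with the fixed space of $M$ in $L^1(I)^2$.  In
computing that space we used $q>1$, rather than $q\ge1$, in only two
places.  Let $T(y)$ be the fractional part of $1/y$.

The first place is the invertibility of $\Id-C$.  By \eqref{eq:split},
$|D_IC_\omega u|\le T_*(y^2|D_Iu|)$ as measures on $I$.  Since
$yT(y)=T(y)/(\lfloor1/y\rfloor+T(y))\le1/2$, we get
\[
 \norm{C_\zeta C_\eta u}_X\le\int_I\big(yT(y)\big)^2\dd|D_Iu|
 \le\tfrac14\norm u_X,
\]
and likewise with the phases exchanged.  So $\norm{C^2}\le1/4$, and
$\Id-C$ is still invertible.

The second place is the last sentence of the proof of
Lemma~\ref{lem:origin}.  The good intervals produced there are the images
$T^k(U)\subset I$, $k\ge0$.  But $U$ contains a rational number, whose
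orbit under $T$ reaches $0\notin I$ by Euclid's algorithm.  This is again a
contradiction.
\end{proof}

The results of \cite[Section~5]{Wan2026} on the Green domain and on the
$L^1$ spectrum are not part of Theorem~\ref{thm:main}, and we have not
reproved them.

\end{document}
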